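\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fait}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Ur}{U_{0,r}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Jordan decomposition without a Weyl group]{Jordan decomposition without a Weyl group in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alt\i nel, Burdges and Fr\'econ obtained a Jordan decomposition for minimal connected simple groups of finite Morley rank with non-trivial Weyl group. We show that in an arbitrary group of finite Morley rank the problem reduces to splitting the Carter subgroups. We then determine the greatest Jordan decomposition of every minimal connected simple group, and give a necessary and sufficient condition for its semisimple elements to be exactly the elements of Carter subgroups. We also extend the structure theorem for Borel subgroups, and treat groups that are neither minimal nor simple but whose Carter subgroups resemble tori.
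\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Jordan decomposition in groups of finite Morley rank, and above all in the \emph{minimal connected simple} ones. These are the infinite simple groups in which every proper definable connected subgroup is solvable. The Cherlin--Zil'ber conjecture, which is still open \cite{Te}, predicts that they are the groups ${\rm PSL}_2(K)$. It is therefore natural to ask how much of the theory of semisimple and unipotent elements can be recovered from the group alone.

Alt\i nel, Burdges and Fr\'econ \cite{ABF} call an element semisimple if it lies in a Carter subgroup, and unipotent if its definable hull contains no non-trivial semisimple element. For a minimal connected simple group with \emph{non-trivial Weyl group}, they show that these two sets have the properties in the following definition \cite[Theorem 8.5, Proposition 9.6, Theorem 9.12]{ABF}. We write $H^\infty$ for the last term of the lower central series of $H$, and $d(x)$ for the definable hull of $x$.

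\begin{defi}\label{defJ}
A \emph{Jordan decomposition} of a group $G$ of finite Morley rank is a pair $(\Sc,\Uc)$ of conjugation-invariant subsets such that, with the notation $X_s=X\cap\Sc$ and $X_u=X\cap\Uc$:
\begin{itemize}
\item[(J1)] for each definable nilpotent subgroup $N$, the sets $N_s$ and $N_u$ are definable subgroups and $N=N_s\times N_u$;
\item[(J2)] $H^\infty\subseteq\Uc$ for each definable connected solvable subgroup $H$.
\end{itemize}
A \emph{torus} is then a definable connected solvable subgroup contained in $\Sc$.
\end{defi}

Applied to abelian definable hulls, (J1) gives the three assertions of \cite[Theorem 8.5]{ABF}. Each $x$ is uniquely a commuting product $x_sx_u$ with $x_s\in\Sc$ and $x_u\in\Uc$; we have $d(x)=d(x_s)\times d(x_u)$; and both parts are multiplicative on commuting pairs. It also gives $\Uc=\{x\mid d(x)\cap\Sc=\{1\}\}$. The pair $(\{1\},G)$ always satisfies the definition, so the question is how large $\Sc$ can be.

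The material of \cite{ABF} was developed further in \cite{ABF13} and \cite{ABF15}. The second of these papers extends the decomposition to a larger family of minimal connected simple groups. Here we answer the question for all of them. Two groups are called \emph{coprime} if no non-trivial definable section of one is definably isomorphic to a definable section of the other.

\medskip\noindent
{\bf Theorem \ref{main}.}\emph{ -- Let $G$ be a minimal connected simple group and $C$ a Carter subgroup. Among the definable decompositions $C=T\times V$ in which $T$ is coprime to $V$, and to $B^\infty$ for every Borel subgroup $B\geq C$, there is one with a greatest $T$. The union of the conjugates of this $T$ is the set $\Sc$ of a Jordan decomposition, and it contains the semisimple elements of any other. Each definable connected solvable subgroup $H$ is the semidirect product of $H_u$ by any of its maximal tori.}
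\medskip

Thus the sets of \cite{ABF} form a Jordan decomposition if and only if $C$ is coprime to all these groups $B^\infty$. This condition is hard to violate. The root fields in the next statement are the fields that Zil'ber's theorem produces in solvable subgroups.

\medskip\noindent
{\bf Corollary \ref{cases}.}\emph{ -- We have $T=C$ if the Weyl group is non-trivial, or if $C$ is not generous, or if some Borel subgroup is nilpotent. We also have $T=C$ if no Borel subgroup is malnormal and all root fields are definably isomorphic.}
\medskip

The main step uses neither minimality nor simplicity. Theorem \ref{reduction} describes all Jordan decompositions of an arbitrary group of finite Morley rank in terms of its Carter subgroups. In Section \ref{secapp} we apply it to connected groups whose Carter subgroups are divisible, abelian and involve no additive group of a field. In Section \ref{secborel} we prove the decomposition $B=B'\rtimes D$ of \cite[Theorem 9.15]{ABF} for every non-nilpotent Borel subgroup $B$ whose Carter subgroup $D$ is not self-normalizing in $G$.

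We do not prove that $T=C$ always holds, nor that $T\neq1$ when it fails. One would have to exclude, for instance, a malnormal Borel subgroup of the form $K^+\times(K^+\rtimes K^\times)$. This belongs to the open problem of simple Frobenius groups (see \cite{Ja}). One would also have to exclude the first configuration of \cite[\S3.1]{Bu07}.

Several methods are borrowed. The induction in Section \ref{secred} is modelled on the construction of Carter subgroups by Fr\'econ and Jaligot \cite{FJ05}, and generalized centralizers are used as in \cite[Lemma 8.4]{ABF}. Our atoms refine the reduced ranks of Burdges, in the spirit of \cite{Fr08}. We have not been able to consult the full text of \cite{ABF15}, so some cases of Corollary \ref{cases} and Theorem \ref{borel} may appear there. No result of that paper is used.

\section{Background on groups of finite Morley rank}

This section collects the results that we quote. Definable means interpretable with parameters in a fixed structure of finite Morley rank. We use the following basic properties from \cite{BN} without comment. Definable subgroups satisfy the descending chain condition. Elements of order a power of $p$ lift from definable quotients. A family of definable connected subgroups generates a definable connected subgroup, and finitely many members suffice. The group $[H,X]$ is definable and connected whenever $H$ is.

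A \emph{Borel subgroup} is a maximal definable connected solvable subgroup. A \emph{Carter subgroup} is a definable connected nilpotent subgroup of finite index in its normalizer. A definable subgroup is \emph{generous} if the union of its conjugates is generic. A \emph{$p$-unipotent} group is a definable connected nilpotent $p$-group of bounded exponent, and a \emph{$p$-torus} is a divisible abelian $p$-group. We write $F(H)$ for the Fitting subgroup, which is definable and nilpotent.

\begin{fait}\label{solv}
Let $H$ be a connected solvable group of finite Morley rank.
\begin{enumerate}
\item \cite[Chapter 9]{BN} The group $H'$ is nilpotent, the Sylow $p$-subgroups of $H$ are connected, and $H$ has a greatest $p$-unipotent subgroup $U_p(H)$.
\item \cite{Wa,Fr00,FJ08} The Carter subgroups of $H$ exist and are conjugate, self-normalizing and generous. Their images in definable quotients are Carter subgroups. In particular $H=H^\infty Q$ for each Carter subgroup $Q$.
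\item \cite[Th\'eor\`eme 1.2, Corollaires 5.17 and 7.4]{Fr00} For each nilpotent subgroup $N$ of $H$, there is a definable connected subgroup $E$ of $H$ that contains a Carter subgroup of $H$ and satisfies $N\leq F(E)$.
\end{enumerate}
\end{fait}

For such a group $H$, an \emph{$H$-minimal factor} is a quotient $X/Y$, where $Y<X$ are definable connected normal subgroups of $H$ with no other such subgroup between them. It is abelian, and it is centralized by each definable connected normal nilpotent subgroup of $H$, in particular by $H'$. We call it \emph{eccentric} if $H$ does not centralize it.

\begin{fait}[{\cite[Theorem 9.1]{BN}, \cite[Corollaire 3.3]{Po}}]\label{field}
For each eccentric $H$-minimal factor $V$ there is a definable algebraically closed field $K$ such that, definably, $V\simeq K^+$ and $H/C_H(V)$ embeds in $K^\times$ and acts by multiplication. In characteristic zero, $K^+$ has no proper non-trivial definable subgroup.
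\end{fait}

The fields obtained in this way from subgroups $H$ of $G$ are the \emph{root fields} of $G$.

Next we recall Burdges' theory of unipotence. For $r\geq1$, the subgroup $\Ur(X)$ is generated by the definable connected abelian subgroups $A$ of $X$ that have a unique maximal proper definable connected subgroup $J$, with $A/J$ torsion-free of rank $r$. A \emph{$\Ur$-group} is a group $X$ with $X=\Ur(X)$. A \emph{Sylow $\Ur$-subgroup} is a maximal definable nilpotent $\Ur$-subgroup.

\begin{fait}[\cite{Bu04,Bu06}; see also {\cite[\S1]{Bu07}}]\label{U}
\begin{enumerate}
\item A definable surjective homomorphism $X\to Y$ maps $\Ur(X)$ onto $\Ur(Y)$.
\item A connected nilpotent group $N$ is the central product of the groups $U_p(N)$, the groups $\Ur(N)$, and the definable hull of a divisible abelian torsion subgroup.
\item If $X<P$ are nilpotent $\Ur$-groups, then $X<\Ur(N_P(X))$.
\item The Sylow $\Ur$-subgroups of a connected solvable group $H$ are conjugate. They are exactly the groups $\Ur(H')\Ur(Q)$ with $Q$ a Carter subgroup of $H$.
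\end{enumerate}
\end{fait}

\begin{fait}[{\cite[Theorem 5.4, Corollary 6.8]{Fr06}}]\label{homog}
If $H$ is connected and solvable, then $H'$ is the direct product of a definable connected group of bounded exponent and of the groups $\Ur(H')$. Every definable connected subgroup of $\Ur(H')$ is a $\Ur$-group. In particular $\Ur(H')$ is torsion-free.
\end{fait}

Hence, if $H^\infty$ has an element of order $p$, then $U_p(H^\infty)\neq1$.

\begin{fait}[{\cite[Lemma IV.1.25]{ABC}}]\label{gen}
A Carter subgroup $C$ of a connected group is generous if and only if the elements of $C$ that lie in only finitely many conjugates of $C$ form a generic subset of $C$.
\end{fait}

\begin{fait}\label{min}
Let $G$ be a minimal connected simple group and $C$ a Carter subgroup.
\begin{enumerate}
\item \cite[Theorem 1.2]{Fr08} The Carter subgroups of $G$ are conjugate.
\item \cite[Theorem 2, Proposition 3.6]{AB} Every element of $G$ lies in a Borel subgroup. If $C$ is not generous, then $G$ is torsion-free.
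\item \cite[Lemma 2.1, Proposition 4.1]{Bu07} A non-trivial $p$-unipotent subgroup lies in a unique Borel subgroup. So does a non-abelian definable connected nilpotent subgroup.
\item \cite[Propositions 3.2 and 6.1]{ABF} The Weyl group $W(G)$ is isomorphic to $N_G(C)/C$. Every definable connected subgroup that properly contains $C$ is self-normalizing.
\end{enumerate}
\end{fait}

The isomorphism in (4) may be taken as the definition of $W(G)$. In \cite{ABF}, both assertions of (4) are proved before the Jordan decomposition and independently of it.

\section{Atoms and coprime groups}

In a finite group, an element is split according to the primes dividing its order. In this section we set up a substitute for these primes.

\begin{defi}
An \emph{atom} is a non-trivial definable group with no proper non-trivial definable subgroup, taken up to definable isomorphism. We write $\pi(X)$ for the set of atoms that occur as definable sections of $X$, and say that $X$ \emph{involves} them.
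\end{defi}

An atom is the definable hull of one element, so it is abelian. It is either torsion-free or of prime order $p$, and in the second case we denote it by $p$. Every non-trivial definable group contains an atom. Hence $X$ and $Y$ are coprime exactly when $\pi(X)\cap\pi(Y)=\emptyset$.

If $N$ is a definable normal subgroup of $X$, then
\[\pi(X)=\pi(N)\cup\pi(X/N).\]
Indeed, let $Y/Z$ be an atom. Either $Y=Z(Y\cap N)$, and then $Y/Z\simeq(Y\cap N)/(Z\cap N)$, or $Y\cap N\leq Z$, and then $Y/Z\simeq YN/ZN$.

By Fact \ref{U} (1), the quotient $X/\Ur(X)$ involves no atom of rank $r$. So every atom of $X$ of rank $r$ is involved in $\Ur(X)$.

\begin{lem}\label{coprime}
Let $X$ and $Y$ be coprime definable groups.
\begin{enumerate}
\item Each definable subgroup $Z$ of $X\times Y$ equals $(Z\cap X)\times(Z\cap Y)$.
\item If $X$ and $Y$ lie in a definable nilpotent group $N$ and $X$ normalizes $Y$, then $[X,Y]=1$.
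\end{enumerate}
\end{lem}

\begin{proof}
(1) The projection of $Z$ to $X$ modulo $Z\cap X$ is definably isomorphic to its projection to $Y$ modulo $Z\cap Y$. So both quotients are trivial.

(2) Put $Y_i=Y\cap Z_i(N)$, and assume that $X$ centralizes $Y_{i-1}$. For $y\in Y_i$, the map $x\mapsto[x,y]$ is a definable homomorphism from $X$ to $Y_{i-1}$, so it is trivial. Thus $X$ centralizes $Y_i$, and we conclude by induction.
\end{proof}

Let $\sigma$ be a set of atoms. A definable nilpotent group $N$ is \emph{$\sigma$-split} if $N=N_\sigma\times N_{\sigma'}$ for definable subgroups with $\pi(N_\sigma)\subseteq\sigma$ and $\pi(N_{\sigma'})\cap\sigma=\emptyset$. By Lemma \ref{coprime} (1), the definable subgroups of $N$ are then $\sigma$-split. Moreover $N_\sigma=\{x\in N\mid\pi(d(x))\subseteq\sigma\}$, and similarly for $N_{\sigma'}$.

\begin{lem}\label{finite}
A definable nilpotent group $N$ is $\sigma$-split as soon as $N^\circ$ is.
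\end{lem}

\begin{proof}
The torsion elements of $N$ whose orders have all their prime divisors in $\sigma$ form a normal subgroup $F$. Since $F\cap N^\circ\leq(N^\circ)_\sigma$, the group $X=(N^\circ)_\sigma F$ is a finite extension of $(N^\circ)_\sigma$. So $X$ is definable and normal, and $\pi(X)\subseteq\sigma$. Define $Y$ in the same way from the complement of $\sigma$. Then $X\cap Y=1$, and $N=XY$ by lifting of torsion.
\end{proof}

\begin{lem}\label{series}
Let $P$ be a definable connected normal subgroup of a definable nilpotent group $N$. Put $P_0=P$ and $P_{i+1}=[P_i,N]$. Then each $P_i/P_{i+1}$ is a definable quotient of a finite power of $P/P_1$. In particular $\pi(N)=\pi(N/N')$ when $N$ is connected.
\end{lem}

\begin{proof}
For $n\in N$, the map $x\mapsto[x,n]$ induces a definable homomorphism from $P_{i-1}/P_i$ to the abelian group $P_i/P_{i+1}$. The images are connected and generate this group, so finitely many of them do.
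\end{proof}

\begin{lem}\label{residual}
Let $H$ be a connected solvable group, $Q$ a Carter subgroup of $H$, and $R=H^\infty$.
\begin{enumerate}
\item $H$ centralizes no infinite definable $H$-invariant section of $R/R'$.
\item Each atom of $R$ is involved in an eccentric $H$-minimal factor $X/Y$ with $X\leq R$. So it is the characteristic of a root field, or the additive group of a root field of characteristic zero.
\item If $\rho\in\pi(R)$ has rank $r\geq1$ and $P=\Ur(H')\Ur(Q)$, then $\rho\in\pi((PQ)^\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We prove the following by induction on $\rk A$: if a connected nilpotent group $L$ acts definably on a connected abelian group $A$ with $[A,L]=A$, then $L$ centralizes no infinite definable invariant section of $A$. This applies to the action of $H/R$ on $R/R'$.

We may assume that $A\neq1$ and that $L$ acts faithfully. Take $z\in Z(L)\setminus\{1\}$. The group $A_1=[A,z]$ is the image of an $L$-endomorphism of $A$. It is therefore connected, non-trivial and equal to $[A_1,L]$. If $A_1<A$, apply the induction hypothesis to $A_1$ and $A/A_1$. If $A_1=A$, then $C_A(z)$ is finite. Hence $\rk[X,z]=\rk X$ for each definable $X\leq A$, and the claim follows.

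(2) By Lemma \ref{series}, each atom of $R$ is involved in an $H$-minimal factor between $R'$ and $R$. This factor is eccentric by (1), and Fact \ref{field} applies.

(3) Take $X/Y\simeq\rho$ as in (2). It is covered by $\Ur(X)\leq P$. As $H=RQ$, the group $Q$ acts non-trivially on it, so $[X/Y,Q]=X/Y$. Hence all the groups $[\Ur(X),Q,\dots,Q]$ cover $X/Y$. They eventually lie in $(PQ)^\infty$.
\end{proof}

\section{Reduction to Carter subgroups}\label{secred}

In this section $G$ is an arbitrary group of finite Morley rank. The same atom may be semisimple in one part of $G$ and unipotent in another, so we keep track of where it occurs.

\begin{defi}
For an atom $\rho$, being \emph{$\rho$-linked} is the equivalence relation generated by inclusion and conjugacy on the set of definable nilpotent subgroups of $G$ that involve $\rho$.

A \emph{marking} assigns to each definable nilpotent subgroup $N$ a set $u(N)\subseteq\pi(N)$ such that:
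\begin{itemize}
\item[(M1)] $u(N^g)=u(N)$ for $g\in G$, and $u(M)=u(N)\cap\pi(M)$ for definable $M\leq N$;
\item[(M2)] $u(H^\infty)=\pi(H^\infty)$ for each definable connected solvable subgroup $H$.
\end{itemize}
The marking \emph{splits} $N$ if $N$ is $u(N)$-split. In that case we write $N=N_s\times N_u$, with $\pi(N_u)=u(N)$.
\end{defi}

Condition (M1) says exactly that the truth of ``$\rho\in u(N)$'' is constant on each class of $\rho$-linked subgroups. The first lemma passes a splitting from a Carter subgroup of a solvable group to all its nilpotent subgroups.

\begin{lem}\label{down}
Let $H\leq G$ be definable, connected and solvable, and let $u$ be a marking that splits a Carter subgroup $Q$ of $H$. Then $u$ splits each definable nilpotent subgroup $N$ of $H$. Moreover $N_u\leq H^\infty Q_u$, and $N_s$ is conjugate in $H$ to a subgroup of $Q_s$.
\end{lem}

\begin{proof}
The subgroup $H^\infty Q_u$ is normal in $H=H^\infty Q$, so we may replace $N$ by an $H$-conjugate. By Fact \ref{solv} we may then assume that $N\leq F=F(E)$, where $E$ is definable and connected and $Q\leq E\leq H$. We have $E=E^\infty Q$ and $E^\infty\leq F$. So Lemma \ref{coprime} (1) gives $F=XY$, where
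\[X=F\cap Q_s\qquad\text{and}\qquad Y=E^\infty(F\cap Q_u).\]
By (M1) and (M2), we have $\pi(X)\cap u(F)=\emptyset$ and $\pi(Y)=\pi(E^\infty)\cup\pi(F\cap Q_u)\subseteq u(F)$. As $X$ normalizes $Y$, Lemma \ref{coprime} (2) yields $F=X\times Y$. Thus $u$ splits $F$. It therefore splits $N$, with $N_s\leq X\leq Q_s$ and $N_u\leq Y\leq H^\infty Q_u$.
\end{proof}

We now show that finitely many steps of this kind lead from any connected nilpotent subgroup to a Carter subgroup of $G$. A \emph{minimal} group is an infinite definable group with no proper infinite definable subgroup. It is abelian, and either divisible or of prime exponent \cite[Theorem 6.4]{BN}. We give it \emph{weight} $0$ if it is divisible and has torsion, weight $r$ if it is torsion-free of rank $r$, and weight $\infty$ if it has prime exponent. Taking the quotient by a finite subgroup does not change the weight.

Let $X\leq G$ be definable, connected and solvable. Choose a subnormal series of definable connected subgroups with minimal factors, and let $m_w(X)$ be the sum of the ranks of the factors of weight $w$. By the Jordan--H\"older argument, this does not depend on the series. We order the vectors
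\[m(X)=(m_0(X),m_1(X),\dots,m_{\rk G}(X),m_\infty(X))\]
lexicographically. Only finitely many of them occur.

\begin{lem}\label{up}
Let $N$ be a definable connected nilpotent subgroup that is not a Carter subgroup of $G$. Then $N$ lies in a definable connected solvable subgroup $H$ whose Carter subgroups $Q$ satisfy $m(Q)>m(N)$.
\end{lem}

\begin{proof}
Let $H/N$ be a minimal subgroup of $N_G(N)/N$, and let $w$ be its weight. Then $m_i(H)=m_i(N)$ for $i<w$, and $m_w(H)>m_w(N)$. It suffices to prove that $m_i(Q)\geq m_i(H)$ for $i\leq w$.

Fix a series of $H$ with $H$-minimal factors. Let $V\simeq K^+$ be an eccentric factor. It is centralized by $N$, so an infinite quotient of $H/N$ embeds in $K^\times$. This forces $w\neq\infty$. If $K$ has positive characteristic, all minimal sections of $V$ have weight $\infty$. If $K$ has characteristic zero, then $V$ is minimal of weight $\rk K$, and $\rk K>w$. This inequality is clear for $w=0$. For $w>0$ it holds because the torsion-free group $H/N$ is then a proper subgroup of the connected group $K^\times$.

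So only the central factors contribute to $m_i(H)$ for $i\leq w$. Finally $Q$ covers each central factor $X/Y$, since $QY/Y$ is self-normalizing in $H/Y$.
\end{proof}

\begin{theo}\label{reduction}
Let $G$ be a group of finite Morley rank. The formula $u(N)=\pi(N\cap\Uc)$ defines a bijection between the Jordan decompositions of $G$ and the markings that split the Carter subgroups of $G$. Moreover, every Jordan decomposition has the following properties.
\begin{enumerate}
\item Each torus is contained in a Carter subgroup of $G$.
\item Let $H$ be a definable connected solvable subgroup and $Q$ a Carter subgroup of $H$. Then $H_u=H^\infty Q_u$ is a definable connected normal subgroup, and $H=H_u\rtimes Q_s$. The maximal tori of $H$ are the $H$-conjugates of $Q_s$, and their union is $H_s$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $(\Sc,\Uc)$ be a Jordan decomposition and $N$ a definable nilpotent subgroup. We check that $N_s$ and $N_u$ are coprime. Let $\varphi:X_1/Y_1\to X_2/Y_2$ be a definable isomorphism from a section of $N_s$ to a section of $N_u$. Consider the definable subgroup
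\[D=\{x_1x_2\mid x_1\in X_1,\ x_2\in X_2,\ \varphi(x_1Y_1)=x_2Y_2\}.\]
We have $D_s=Y_1$ and $D_u=Y_2$. So $D=Y_1\times Y_2$ by (J1), and both sections are trivial. It follows that $u(N)=\pi(N_u)$ satisfies (M1) and splits every $N$. Condition (M2) follows from (J2).

Conversely, let $u$ be a marking that splits the Carter subgroups of $G$. We claim that $u$ splits each definable connected nilpotent subgroup $N$, and that $N_s$ lies in a Carter subgroup of $G$. We use downward induction on $m(N)$. The claim holds if $N$ is a Carter subgroup of $G$. Otherwise take $H$ and $Q$ as in Lemma \ref{up}. The claim holds for $Q$ by induction, and Lemma \ref{down} transfers it to $N$.

By Lemma \ref{finite}, $u$ now splits all definable nilpotent subgroups. Put
\[\Sc=\{x\mid u(d(x))=\emptyset\},\qquad\Uc=\{x\mid u(d(x))=\pi(d(x))\}.\]
By (M1), these sets are invariant under conjugation, and they meet each definable nilpotent subgroup in its two factors. This proves (J1), and (J2) follows from (M2). The two constructions are inverse to each other.

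A torus $X$ is nilpotent, because $X^\infty\subseteq\Sc\cap\Uc=\{1\}$. So the claim above proves (1).

For (2), put $U=H^\infty Q_u$. It is a definable connected normal subgroup, and $H=UQ_s$. By (J2) we have $U\cap Q=(H^\infty\cap Q)Q_u=Q_u$, so $U\cap Q_s=1$. Lemma \ref{down} shows that $H_u\subseteq U$. It also shows that each element of $H_s$, and each torus of $H$, is $H$-conjugate into $Q_s$. Finally, if $x\in U$, then $x_s\in d(x)\leq U$ is conjugate into $U\cap Q_s=1$. Hence $U=H_u$.
\end{proof}

\begin{cor}\label{greatest}
Every group of finite Morley rank has a \emph{greatest} Jordan decomposition, one whose set $\Sc$ contains that of any other. This set contains all Carter subgroups if and only if, for each atom $\rho$, no Carter subgroup is $\rho$-linked to a subgroup $H^\infty$ with $H$ definable, connected and solvable.
\end{cor}

\begin{proof}
Let $(u_i)$ be the family of markings that split the Carter subgroups. It contains the marking $\pi$. The intersection $u$ of the $u_i$ is a marking. For a Carter subgroup $C$, let $V$ be the intersection of the factors $C_{u_i(C)}$, so that $\pi(V)\subseteq u(C)$. Finitely many indices suffice to define $V$. Splitting successively along these indices gives a direct complement to $V$ that involves no atom of $u(C)$. Thus $u$ splits $C$, and it corresponds to the greatest decomposition.

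The stated condition is necessary by (M1) and (M2). Suppose that it holds. Mark $\rho$ in $N$ exactly when $N$ is $\rho$-linked to some $H^\infty$. This marking is empty on the Carter subgroups, so it splits them and makes them semisimple.
\end{proof}

\section{Local analysis and linked subgroups}

From here to the end of Section \ref{secborel}, $G$ is a minimal connected simple group and $C$ is a Carter subgroup of $G$. The connected normalizer of a non-trivial definable solvable subgroup is then solvable. Our aim in this section is to detect the links of Corollary \ref{greatest} inside the Borel subgroups that contain $C$.

\begin{lem}\label{pborel}
An element $y$ of prime order $p$ normalizes at most one Borel subgroup $B$ with $U_p(B)\neq1$.
\end{lem}

\begin{proof}
Let $B$ be such a subgroup. The group $V=\{z\in Z(U_p(B))\mid z^p=1\}$ is infinite, and $(y-1)^p=0$ on $V$. So $C_V^\circ(y)$ is a non-trivial $p$-unipotent subgroup. By Fact \ref{min} (3), $B$ is the only Borel subgroup that contains $C_G^\circ(y)$.
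\end{proof}

The next lemma uses the argument of \cite[Corollary 9.5]{ABF}, which does not need the Weyl group.

\begin{lem}\label{sylow}
Two Sylow $\Ur$-subgroups $P_1$ and $P_2$ of $G$ with $\Ur(P_1\cap P_2)\neq1$ are conjugate.
\end{lem}

\begin{proof}
Take a counterexample with $X=\Ur(P_1\cap P_2)$ of maximal rank. Then $X<P_i$, so $X_i=\Ur(N_{P_i}(X))>X$ for $i=1,2$. By Fact \ref{U} (4) applied to $N_G^\circ(X)$, there is $g$ such that $X_1$ and $X_2^g$ lie in one Sylow $\Ur$-subgroup $P_3$ of $G$. By maximality, $P_3$ is conjugate to both $P_1$ and $P_2^g$, a contradiction.
\end{proof}

\begin{prop}\label{link}
For $\rho\in\pi(C)$, the following are equivalent:
\begin{enumerate}
\item $C$ is $\rho$-linked to $H^\infty$ for some definable connected solvable subgroup $H$;
\item $\rho\in\pi(B^\infty)$ for some Borel subgroup $B\geq C$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Case I:} $\rho$ is a prime $p$. Recall that a nilpotent group with an element of order $p$ has such an element in its center.

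Assume (2), and take $y\in C$ of order $p$. It acts on the non-trivial elementary abelian group $\{z\in Z(B^\infty)\mid z^p=1\}$, so it centralizes an element $z\neq1$ of this group. The chain $C\geq\langle y\rangle\leq\langle y,z\rangle\geq\langle z\rangle\leq B^\infty$ proves (1).

Assume (1), and let $B$ be a Borel subgroup containing $H$. Then $p\in\pi(B^\infty)$, so $U_p(B)\neq1$. Let $M\leq N$ be definable nilpotent subgroups involving $p$, and suppose that $M$ normalizes $B$. Take $y\in M$ and $z\in Z(N)$ of order $p$. Since $y$ normalizes $B$ and $B^z$, Lemma \ref{pborel} shows that $z$ normalizes $B$. The same argument applied to $z$ shows that $N$ normalizes $B$. So the property of normalizing a conjugate of $B$ is constant on classes of $p$-linked subgroups. It holds for $H^\infty$, hence for $C$. Thus $C\leq N_G^\circ(B^g)=B^g$ for some $g$, which proves (2).

\medskip
{\bf Case II:} $\rho$ is torsion-free of rank $r$.

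If (2) holds, then (1) follows from the chain of nilpotent subgroups
\[C\geq\Ur(C)\leq\Ur(B')\Ur(C)\geq\Ur(B^\infty)\leq B^\infty.\]

Assume (1). Let $N$ be a definable nilpotent subgroup involving $\rho$. By Lemma \ref{sylow}, the Sylow $\Ur$-subgroups of $G$ that contain $\Ur(N)\neq1$ lie in one conjugacy class. This class does not change when $N$ is replaced by a $\rho$-linked subgroup.

Choose a nilpotent $\Ur$-subgroup $P\geq\Ur(H^\infty)$ of maximal rank such that $M=N_G^\circ(P)$ satisfies $\rho\in\pi(M^\infty)$. This is possible, since $\Ur(H^\infty)$ itself qualifies. Let $Q$ be a Carter subgroup of $M$. The Sylow $\Ur$-subgroup $P_1=\Ur(M')\Ur(Q)$ of $M$ contains the normal subgroup $P$. As $P_1Q\leq N_G^\circ(P_1)$, Lemma \ref{residual} (3) shows that $P_1$ qualifies too. Hence $P=P_1$. By Fact \ref{U} (3), $P$ is a Sylow $\Ur$-subgroup of $G$.

Next choose a $C$-invariant nilpotent $\Ur$-subgroup $S\geq\Ur(C)$ of maximal rank, and put $L=N_G^\circ(S)$. Then $C$ is a Carter subgroup of $L$. So $\Ur(L')\Ur(C)$ is a $C$-invariant Sylow $\Ur$-subgroup of $L$, and it contains $S$. It therefore equals $S$, and $S$ is a Sylow $\Ur$-subgroup of $G$.

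By (1), $P$ and $S$ are conjugate. Hence $\rho\in\pi(L^\infty)$, and any Borel subgroup containing $L$ satisfies (2).
\end{proof}

\section{The Jordan decomposition of a minimal connected simple group}

We can now compute the greatest Jordan decomposition of $G$.

\begin{theo}\label{main}
Let $G$ be a minimal connected simple group and $C$ a Carter subgroup. Among the definable decompositions $C=T\times V$ in which $T$ is coprime to $V$, and to $B^\infty$ for every Borel subgroup $B\geq C$, there is one with a greatest $T$. For this $T$, put
\[\Sc=\bigcup_{g\in G}T^g\qquad\text{and}\qquad\Uc=\{x\in G\mid d(x)\cap\Sc=\{1\}\}.\]
\begin{enumerate}
\item The pair $(\Sc,\Uc)$ is a Jordan decomposition of $G$, and it is the greatest one. Its maximal tori are the conjugates of $T$.
\item In each definable connected solvable subgroup $H$, the maximal tori are conjugate, $H_u$ is a definable connected subgroup, and $H=H_u\rtimes T_H$ for each maximal torus $T_H$ of $H$.
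\item The union of the Carter subgroups is the set of semisimple elements of a Jordan decomposition if and only if $C$ is coprime to $B^\infty$ for every Borel subgroup $B\geq C$.
\end{enumerate}
\end{theo}

\begin{proof}
The subscripts $s$ and $u$ refer to the greatest Jordan decomposition, given by Corollary \ref{greatest}. By Theorem \ref{reduction}, $C_s$ is coprime to $C_u$. By Proposition \ref{link}, an atom common to $C$ and to some $B^\infty$ with $B\geq C$ is marked in $C$, so it is not an atom of $C_s$. Thus $C=C_s\times C_u$ is one of the decompositions in the statement.

Let $C=T_1\times V_1$ be any of them. For each definable nilpotent subgroup $N$, put
\[u_1(N)=\pi(N)\setminus\{\rho\in\pi(T_1)\mid N\text{ is $\rho$-linked to }C\}.\]
This satisfies (M1) by construction, and (M2) by Proposition \ref{link}. Since $u_1(C)=\pi(V_1)$, the marking $u_1$ splits $C$. By Fact \ref{min} (1), it splits all Carter subgroups. Theorem \ref{reduction} gives a Jordan decomposition in which $T_1$ is semisimple, so $T_1\leq C_s$. Hence $T$ exists and equals $C_s$.

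By Theorem \ref{reduction} (1) and Fact \ref{min} (1), each torus lies in a conjugate of $C$, hence in a conjugate of $T$. Each semisimple element lies in a Borel subgroup by Fact \ref{min} (2), and then in a torus by Theorem \ref{reduction} (2). This proves (1). Assertion (2) is Theorem \ref{reduction} (2). Both conditions in (3) are now equivalent to $T=C$.
\end{proof}

\section{Structure of the exceptional groups}

In this section we study the groups in which $T\neq C$. We begin with a criterion for generosity. Non-generous Carter subgroups are analyzed in depth in \cite{Fr08}; the statement that we need has a short direct proof.

\begin{lem}\label{generous}
If $C$ involves two atoms of different ranks, then $C$ is generous.
\end{lem}

\begin{proof}
Suppose not. By Fact \ref{min} (2), $G$ is torsion-free, so all its definable subgroups are connected. By Fact \ref{gen}, the set $Y$ of elements of $C$ that lie in infinitely many conjugates of $C$ is generic in $C$. Since $\pi(C)=\pi(C/C')$, we also have:
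\begin{itemize}
\item[$(*)$] if a family of definable subgroups generates $C$, then each atom of $C$ is involved in one of its members.
\end{itemize}

{\bf Case I:} $C$ is not abelian. By Fact \ref{U} (2), some $P=\Ur(C)$ is not abelian. Let $B\geq C$ be the unique Borel subgroup containing $P$. The conjugates of $C$ that lie in $B$ are $B$-conjugate, and $C$ is generous in $B$. So, by Fact \ref{gen} applied in $B$, the subgroups $C\cap C^g$ with $C^g\nleq B$ cover a generic subset of $Y$. Hence they generate $C$.

The group $C$ has an atom of some rank $s\neq r$. By $(*)$, we have $X=U_{0,s}(C\cap C^g)\neq1$ for one of these $g$. The connected solvable group $C_G(X)$ contains $P$ and $P^g$ by Fact \ref{U} (2). So $B=B^g$, which contradicts $C^g\nleq B$.

\medskip
{\bf Case II:} $C$ is abelian. Then $C_G(C)=C$. Let $\mathcal Z$ be the set of non-trivial maximal members of the family $\{C_C(g)\mid g\in G\setminus C\}$. It is a uniformly definable family of proper subgroups of $C$, and it covers $Y\setminus\{1\}$.

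Let $Z\in\mathcal Z$. Put $M=C_G(Z)>C$, $F=F(M)$ and $C_0=C\cap F\geq Z$. We show that $Z=C_0$. As $M=FC$, we have $C_0<F$. Let $X/C_0$ be a minimal non-trivial definable $C$-invariant subgroup of $N_F(C_0)/C_0$. Since $X$ does not normalize $C$, we have $X=[X,C]C_0$. Now $X$ normalizes $C_0$ and $C$ centralizes it, so $[X,C]$ centralizes $C_0$. Thus $X$ centralizes $C_0$. As $X\nleq C$, the maximality of $Z$ gives $Z=C_0$.

Consider a subnormal series of definable $C$-invariant subgroups of $M$ that cannot be refined. Let $Z^*\geq Z$ be the intersection of the kernels of the action of $C$ on its factors. By the Jordan--H\"older theorem, we may compute $Z^*$ from a series that refines the lower central series of $M'$. So $M'Z^*$ is a normal nilpotent subgroup of $M$, and $Z^*\leq C_0=Z$.

If $y\in Z\setminus\{1\}$, then $M\leq C_G(y)$. So the factors just considered are among the finitely many factors of such a series of $C_G(y)$. Since $Z=Z^*$, it follows that \emph{each $y\in C\setminus\{1\}$ lies in only finitely many members of $\mathcal Z$.}

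Let $r_1\neq r_2$ be the ranks of two atoms of $C$, and put $C_i=U_{0,r_i}(C)$. A member of $\mathcal Z$ that meets $C_i$ trivially involves no atom of rank $r_i$. By $(*)$, the union of these members is not generic in $C$. So there is a definable subfamily $\mathcal F$ of $\mathcal Z$, with generic union, on which the ranks $k=\rk Z$ and $k_i=\rk(Z\cap C_i)$ are constant, with $k_1,k_2\geq1$.

Let $f$ be the rank of $\mathcal F$, viewed as a set of distinct subgroups. Then $\rk C\leq f+k$. Counting the pairs $(Z,y)$ with $Z\in\mathcal F$ and $1\neq y\in Z\cap C_i$ gives $f+k_i\leq\rk C_i$. Hence, for $Z\in\mathcal F$,
\[\rk(ZC_i)=k+\rk C_i-k_i\geq k+f\geq\rk C.\]
So the non-trivial group $C/Z$ is a quotient of both $C_1$ and $C_2$. By Fact \ref{U} (1), a minimal quotient of $C/Z$ has rank both $r_1$ and $r_2$, a contradiction.
\end{proof}

A subgroup $B$ is \emph{malnormal} if $B\cap B^g=1$ for all $g\notin B$.

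\begin{theo}\label{exception}
Suppose that $T\neq C$. Choose a Borel subgroup $B\geq C$ and an atom $\rho\in\pi(C)\cap\pi(B^\infty)$. Then:
\begin{enumerate}
\item $W(G)=1$;
\item $C$ is generous, and no Borel subgroup is nilpotent;
\item either $B$ is malnormal, or there are root fields $K$ and $L$ with $\rho\in\pi(K^+)\cap\pi(L^\times)$. Such fields differ in characteristic or in rank.
\end{enumerate}
\end{theo}

\begin{proof}
(1) It suffices to find a definable connected solvable subgroup $M>C$ normalized by $N_G(C)$. Indeed, Facts \ref{min} (4) and \ref{solv} (2) then give $N_G(C)=N_M(C)=C$.

If $\rho$ is a prime $p$, then $U_p(B)\neq1$, and Lemma \ref{pborel} allows us to take $M=B$. If $\rho$ has rank $r\geq1$, put $X=\Ur(C)\neq1$ and $P=\Ur(B')X$. By Lemma \ref{residual} (3), $PC$ is not nilpotent, so $X<P$. By Fact \ref{U} (3), we may take $M=N_G^\circ(X)$.

(2) A nilpotent Borel subgroup would be a Carter subgroup of $G$, hence conjugate to $C$. This is impossible, since $C<B$. For generosity, we may assume that $G$ is torsion-free. By Lemma \ref{residual} (2), $\rho\simeq K^+$ is an eccentric factor of $B=B^\infty C$. So a non-trivial torsion-free quotient of $C$ embeds in $K^\times$. Its atoms have rank less than $\rk K=\rk\rho$, and Lemma \ref{generous} applies.

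(3) By Lemma \ref{residual} (2), $\rho\in\pi(K^+)$ for a root field $K$. Suppose that $\rho\in\pi(L^\times)$ for a root field $L$. If $\rho$ is a prime, it is the characteristic of $K$ and not that of $L$. Otherwise $\rk K=\rk\rho<\rk L$. So we assume that there is no such $L$, and prove that $B$ is malnormal.

For a definable group $X$, let $X(\rho)$ be the least definable normal subgroup with $\rho\notin\pi(X/X(\rho))$. This operation preserves inclusions and is idempotent. In particular, each non-trivial definable quotient of $X(\rho)$ involves $\rho$.

Let $H\leq G$ be definable, connected and solvable. By our assumption, $H(\rho)$ centralizes all $H$-minimal factors, so it is nilpotent. It is also connected, because $H/H(\rho)^\circ$ does not involve $\rho$. This is clear if $\rho$ is infinite, and follows from the connectedness of Sylow subgroups if $\rho$ is a prime.

We claim that two Borel subgroups $B_1$ and $B_2$ are equal whenever $(B_1\cap B_2)^\circ$ involves $\rho$. The argument is that of Jaligot's lemma (see \cite[Lemma 2.1]{Bu07}). Take a counterexample with $X=(B_1\cap B_2)^\circ(\rho)$ of maximal rank, and a Borel subgroup $B_3\geq N_G^\circ(X)$. Fix $i\in\{1,2\}$ and put $P=B_i(\rho)\geq X$.

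If $X=P$, then $B_i=B_3$. Otherwise, let $P_j$ be the last term of the lower central series of $P$ that is not contained in $X$. Then $Y=XP_j$ is a connected subgroup of $N_P(X)$, and $Y/X$ involves $\rho$ by Lemma \ref{series}. So $X<Y(\rho)\leq(B_i\cap B_3)^\circ(\rho)$, and $B_i=B_3$ by maximality. Thus $B_1=B_3=B_2$, which proves the claim.

Now let $x\in B\setminus\{1\}$. By Fact \ref{solv}, $x\in F(E)$ for a definable connected subgroup $E\leq B$ that contains a conjugate of $C$. Then $1\neq E(\rho)\leq F(E)$. By Lemma \ref{series}, the last non-trivial term of the series $[E(\rho),F(E),\dots,F(E)]$ involves $\rho$. This term is connected and centralizes $x$. By the claim, $B$ is the only Borel subgroup containing $C_G^\circ(x)$.

Hence $B\cap B^g\neq1$ implies $B=B^g$, and then $g\in B$ by Fact \ref{min} (4).
\end{proof}

\begin{cor}\label{cases}
We have $T=C$ if the Weyl group is non-trivial, or if $C$ is not generous, or if some Borel subgroup is nilpotent. We also have $T=C$ if no Borel subgroup is malnormal and all root fields are definably isomorphic.
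\end{cor}

In the terms of \cite[Theorem 4.1]{ABF}, the decomposition of that paper therefore holds in types (2), (3) and (4). Theorem \ref{main} (3) says exactly when it holds in type (1).

\section{The structure of Borel subgroups}\label{secborel}

The description of Borel subgroups in \cite[Theorem 9.15]{ABF} is deduced there from the Jordan decomposition. We show that its main part can be proved directly, so that it remains valid when $T\neq C$. The hypothesis on $D$ below always holds if $W(G)\neq1$. If $W(G)=1$, it holds whenever $B$ contains no Carter subgroup of $G$. The treatment of Sylow subgroups adapts an argument from the proof in \cite{ABF}.

\begin{theo}\label{borel}
Let $B$ be a non-nilpotent Borel subgroup of a minimal connected simple group $G$, and let $D$ be a Carter subgroup of $B$ with $N_G(D)\neq D$. Then $D$ is abelian and divisible, and
\[B=B'\rtimes D,\qquad Z(B)=F(B)\cap D.\]
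Moreover, $U_p(B)=1$ for each prime $p\in\pi(D)$, and the Sylow $\Ur$-subgroups of $B$ are abelian whenever $\Ur(D)\neq1$.
\end{theo}

\begin{proof}
There is $g\in N_G(D)$ with $B^g\neq B$. If $D$ is a Carter subgroup of $G$, this follows from Fact \ref{min} (4) and $N_B(D)=D$. If it is not, it follows from $N_G^\circ(D)\nleq B=N_G^\circ(B)$.

As $D\leq B\cap B^g$, Fact \ref{min} (3) shows that $D$ is abelian. Hence $B'=B^\infty$ and $B=B'D$. For each prime $p\in\pi(D)$, Lemma \ref{pborel} gives $U_p(B)=1$, and then $p\notin\pi(B')$ by Fact \ref{homog}. In particular $D$ has no non-trivial $p$-unipotent subgroup for any $p$, so it is divisible.

Suppose that $D_r=\Ur(D)\neq1$ and that $P=\Ur(B')D_r$ is not abelian. Put $S=\Ur(N_P(D_r))$. If $\Ur(N_P(S))$ were abelian, it would centralize $D_r$ and so equal $S$. Then Fact \ref{U} (3) would give $P=S$, and $P$ would be abelian. So $\Ur(N_P(S))$ is not abelian, and $B$ is the only Borel subgroup containing $N_G^\circ(S)$. We obtain a contradiction by showing that $g$ normalizes $S$.

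Put $M=N_G^\circ(D_r)$ and $M_0=(M\cap B)^\circ$. Then $D$ is a Carter subgroup of $M_0$. The Sylow $\Ur$-subgroup $\Ur(M_0')D_r$ of $M_0$ lies in $S$, so it equals $S$. Since $N_M^\circ(S)\leq M_0$, Fact \ref{U} (3) shows that $S$ is a Sylow $\Ur$-subgroup of $M$. Thus $S=\Ur(M')\Ur(Q)$ for a Carter subgroup $Q$ of $M$.

The group $Q$ normalizes $S$, so $Q\leq M_0$, and $Q$ is conjugate to $D$ in $M_0$. Hence $D$ is a Carter subgroup of $M$. The Sylow $\Ur$-subgroup $\Ur(M')D_r$ of $M$ lies in $S$, so it equals $S$. It is normalized by $g$, which is the desired contradiction. This proves the assertion on Sylow $\Ur$-subgroups.

Next consider $X=F(B)\cap D$. It is the product of the definable hull of its torsion and of the groups $\Ur(X)$, since the quotient by this product involves no atom. Its torsion elements centralize $B'$ by Lemma \ref{coprime} (2). Each $\Ur(X)$ centralizes $\Ur(B')$ by what we have just proved. It centralizes the other factors of $B'$ by Fact \ref{U} (2) applied to $F(B)^\circ$. So $X\leq Z(B)$. The reverse inclusion holds because $N_B(D)=D$.

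Finally, the factors of $B'$ in Fact \ref{homog} are pairwise coprime, and $B'\cap D$ is torsion-free. So $B'\cap D$ is the product of the groups $\Ur(B')\cap D$. Suppose that one of these is non-trivial. It is then an infinite $\Ur$-group, so $\Ur(D)\neq1$. Hence the direct factor $\Ur(B')$ is abelian, and it embeds in $B'/B''$. But $\Ur(B')\cap D\leq Z(B)$, which contradicts Lemma \ref{residual} (1). Thus $B'\cap D=1$.
\end{proof}

\section{An application beyond minimal groups}\label{secapp}

The Cartan subgroups of a connected reductive algebraic group are tori. We finish with the analogous class of groups of finite Morley rank, with no assumption on proper subgroups or simple sections. A \emph{pseudo-torus} is a definable divisible abelian group with no definable quotient definably isomorphic to the additive group of a definable field. The definable hull of a divisible abelian torsion group is an example.

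\begin{fait}\label{tori}
\begin{enumerate}
\item \cite[Theorem 1.7, Corollary 2.10]{Fr09} In a group of finite Morley rank, the maximal pseudo-tori are conjugate, and each lies in a Carter subgroup.
\item \cite[Theorem 3]{BC} Let $y$ be an element of finite order of a connected group $G$ of finite Morley rank. Suppose that $C_G^\circ(y)$ has no non-trivial $p$-unipotent subgroup for any $p$ dividing the order of $y$. Then $y$ lies in a divisible abelian torsion subgroup.
\end{enumerate}
\end{fait}

\begin{theo}\label{reductive}
Let $G$ be a connected group of finite Morley rank. Suppose that its Carter subgroups are divisible and abelian, and have no definable section definably isomorphic to the additive group of an infinite definable field. The following are equivalent:
\begin{enumerate}
\item the union of the Carter subgroups is the set of semisimple elements of a Jordan decomposition;
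\item for no prime $p$ is there a sequence $y_0,\dots,y_k$ of elements of order $p$, each commuting with the next, with $y_0$ in a $p$-torus and $y_k$ in a $p$-unipotent subgroup.
\end{enumerate}
In particular, (1) holds if there is no prime $p$ for which $G$ has both a non-trivial $p$-torus and a non-trivial $p$-unipotent subgroup.
\end{theo}

\begin{proof}
The Carter subgroups contain no non-trivial $p$-unipotent subgroup. So, by Theorem \ref{reduction} (1), every $p$-unipotent subgroup lies in $\Uc$, for any Jordan decomposition. Also, by (M1), two commuting elements of order $p$ are both semisimple or both unipotent. Since $p$-tori lie in Carter subgroups, (1) implies (2).

Assume (2), and suppose that a Carter subgroup $C$ is $\rho$-linked to some $H^\infty$. By Lemma \ref{residual} (2) and the hypothesis on sections, $\rho$ is a prime $p$. Then $C$ contains a non-trivial $p$-torus, and $U_p(H^\infty)\neq1$. After conjugating $H$, we may join $C$ to $H^\infty$ by inclusions alone. Each group in the chain has a central element of order $p$, and these elements give a sequence excluded by (2). So, by Corollary \ref{greatest}, all Carter subgroups are semisimple for the greatest Jordan decomposition $(\Sc,\Uc)$.

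It remains to show that each $x\in\Sc$ lies in a Carter subgroup. Write $d(x)=A\times\langle y\rangle$, with $A$ definable and divisible and $y$ of finite order \cite[Exercise 10, p.~93]{BN}. The torus $A$ lies in a Carter subgroup, so it is a pseudo-torus. The powers of $y$ are semisimple, so the first paragraph shows that Fact \ref{tori} (2) applies to $y$. Hence $y$ lies in a pseudo-torus of $M=C_G^\circ(y)$.

As $y$ is central in $M$, it lies in every maximal pseudo-torus of $M$. Let $P$ be one that contains $A$. Then $x\in P_s$, and the torus $P_s$ lies in a Carter subgroup of $G$ by Theorem \ref{reduction} (1).
\end{proof}

\end{document}
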